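\documentclass[12pt]{article}

\usepackage{amsthm,amssymb,amsmath}
\usepackage{times}
\usepackage[paper=a4paper, margin=2.5cm]{geometry}

\def \RR {\mathbb R}
\def \EE {\mathbb E}
\def \cE {\mathcal E}
\def \cL {\mathcal L}
\def \Var {\mathrm{Var}}
\def \Id {\mathrm{Id}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Deleting One Bond: An Elementary Proof of the Spectral Condition for Ising Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Eldan, Koehler and Zeitouni that the Glauber dynamics of an Ising model with interaction matrix $0\preceq J\prec \Id$ and arbitrary external field has spectral gap at least $1-\|J\|_{OP}$. The proof consists of linear algebra on the hypercube, and uses neither a decomposition of the measure nor any previously known functional inequality. Its main step is a two-spin estimate, which comes from the fact that the updates at two sites commute once the bond between them is deleted.
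\end{abstract}

\section{Introduction}
In this paper we revisit the spectral gap of Ising models at high temperature. These are the probability measures
\begin{equation}\label{eqn:ising}
\nu(x)=\frac1Z\exp\left(\frac12\langle x,Jx\rangle+\langle h,x\rangle\right),\qquad x\in\{\pm1\}^n,
\end{equation}
where $J$ is a symmetric matrix, $h\in\RR^n$, and $Z$ makes the total mass one. In the continuous time \emph{Glauber dynamics}, each spin $X_i$ is replaced at rate one by a sample from its conditional law given the remaining spins $X_{\sim i}$. The spectral gap of this chain is the largest $\gamma$ for which the Poincar\'e inequality
\begin{equation}\label{eqn:poincare}
\gamma\,\Var_\nu(\varphi)\le \cE_\nu(\varphi,\varphi):=\sum_{i=1}^n\EE_\nu\big(\varphi(X)-\EE_\nu[\varphi(X)\mid X_{\sim i}]\big)^2
\end{equation}
holds for all $\varphi$.

Classical criteria for a gap, such as Dobrushin's \cite{Dob}, depend on the absolute values $|J_{ij}|$, and so miss the cancellations present in spin glasses like the Sherrington--Kirkpatrick (SK) model. Bauerschmidt and Bodineau \cite{BB} showed that the condition $0\preceq J\prec\Id$ yields a log-Sobolev inequality for a different Dirichlet form. Under the same condition, Eldan, Koehler and Zeitouni \cite{EKZ} proved \eqref{eqn:poincare} with $\gamma=1-\|J\|_{OP}$. They used stochastic localization to reduce to interactions of rank one, which are covered by a theorem of Wu \cite{Wu}.

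Several other proofs are now available. Anari, Jain, Koehler, Pham and Vuong \cite{AJKPV} established the analogous inequality for entropy, and Chen and Eldan \cite{CE} rederived it within their framework of localization schemes. The simplest proof we know of is that of Kumar, Sarkar, Tian and Zhu \cite[Appendix C.2]{KSTZ}, which dispenses with stochastic calculus. Like \cite{BB}, it writes $\nu$ as a mixture of product measures. This route needs a functional inequality for the strongly log-concave mixing measure, a lemma transferring that inequality to the mixture, and tensorization for the components; in return it also covers entropy. In another direction, Guo, Spielman and Zhang \cite{GSZ} used the theory of Lorentzian polynomials to obtain a more general criterion for a gap.

The purpose of this paper is to prove the theorem of \cite{EKZ}, with the same hypotheses and the same constant, without any of these tools. We expand the square of the generator and bound each cross term by deleting the corresponding bond. The argument takes about a page, and the only facts it assumes are the spectral theorem for symmetric matrices and the basic properties of orthogonal projections. Even the Poincar\'e inequality for product measures is not an input: it comes out as the case $J=0$.

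Squaring the generator is the method of Bochner and of Bakry and \'Emery \cite{BE}; see \cite{BCDP,GJMPPS} for discrete systems. Wang \cite{Wang} and Boban, Li and Oveis Gharan \cite{BLO} recently applied it to the SK model by means of two-spin estimates, and these are the works closest to ours. In particular, our way of summing over pairs is that of \cite[Proposition 1.4]{BLO}. The idea of multiplying the $i$th term of the generator by $x_i$, and of comparing with two non-interacting spins, appears in \cite[Section 1.3]{BLO} for a pair of spins that feel no field. For general fields, that paper changes the multipliers and uses Taylor expansions of the two-spin model. The use of $J^2\preceq J$ to absorb errors into the diagonal of $J$ appears in \cite{GSZ}. What is new here, to our knowledge, is Lemma~\ref{lem:two-spin} and its proof by projections. It treats all fields at once, without computing a single conditional probability, and its error term is small enough that nothing is lost in the constant $1-\|J\|_{OP}$.

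Section~\ref{sec:poincare} contains the entire proof of the Poincar\'e inequality, Theorem~\ref{thm:poincare}. The resulting mixing time bound is recalled in Section~\ref{sec:mixing}. Section~\ref{sec:general} records what the argument gives for an arbitrary $J$, and Section~\ref{sec:examples} applies this to two spin glasses.

\section{Poincar\'e Inequality}\label{sec:poincare}
Throughout, $\EE$ denotes expectation under $\nu$. Set
\[ D_i\varphi=\varphi-\EE[\varphi\mid X_{\sim i}]. \]
Thus $D_i$ is the orthogonal projection of $L^2(\nu)$ whose kernel consists of the functions that do not depend on $x_i$. The generator of the Glauber dynamics is $\cL=-\sum_i D_i$, and
\[ \cE_\nu(\varphi,\varphi)=\sum_{i=1}^n\EE(D_i\varphi)^2=-\EE[\varphi\,\cL\varphi]. \]

\begin{theorem}[Theorem 1 of \cite{EKZ}]\label{thm:poincare}
Let $\nu$ be given by \eqref{eqn:ising}, with $0\preceq J\prec\Id$ and $h\in\RR^n$. Then every $\varphi:\{\pm1\}^n\to\RR$ satisfies
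\[ (1-\|J\|_{OP})\Var_\nu(\varphi)\le\cE_\nu(\varphi,\varphi). \]
\end{theorem}

\begin{proof}
The operator $-\cL$ is self-adjoint and positive semidefinite, and its kernel consists of the constants. Hence the best constant $\gamma$ in \eqref{eqn:poincare} is its smallest positive eigenvalue. Let $\varphi$ be a corresponding eigenfunction, and define $g:\{\pm1\}^n\to\RR^n$ by
\[ g_i(x)=x_i\,D_i\varphi(x). \]
Then $\EE|g|^2=\cE_\nu(\varphi,\varphi)>0$, and
\begin{equation}\label{eqn:square}
\gamma\,\EE|g|^2=\EE(\cL\varphi)^2=\EE|g|^2+2\sum_{i<j}\EE[D_i\varphi\,D_j\varphi].
\end{equation}
The cross terms are controlled by the following lemma, which is proved in Subsection~\ref{sec:two-spin}.

\begin{lemma}\label{lem:two-spin}
Let $\varphi:\{\pm1\}^n\to\RR$ be any function and let $g_i=x_iD_i\varphi$. If $i\ne j$ and $|J_{ij}|\le1$, then
\[ 2\,\EE[D_i\varphi\,D_j\varphi]\ \ge\ -2J_{ij}\,\EE[g_ig_j]-J_{ij}^2\,\EE[g_i^2+g_j^2]. \]
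\end{lemma}

Since $0\preceq J\preceq \Id$, we have $J^2\preceq J$, and so $\sum_j J_{ij}^2=(J^2)_{ii}\le J_{ii}\le 1$. The lemma therefore applies to every pair, and
\begin{align*}
2\sum_{i<j}\EE[D_i\varphi\,D_j\varphi]
&\ge-\EE\Big[\sum_{i\ne j}J_{ij}g_ig_j+\sum_i g_i^2\sum_{j\ne i}J_{ij}^2\Big]\\
&\ge-\EE\langle g,Jg\rangle\ \ge\ -\|J\|_{OP}\,\EE|g|^2.
\end{align*}
Inserting this in \eqref{eqn:square} gives $\gamma\ge1-\|J\|_{OP}$.
\end{proof}

\subsection{Two-spin inequality}\label{sec:two-spin}
When $J_{ij}=0$, the projections $D_i$ and $D_j$ commute, and the cross term equals $\EE(D_iD_j\varphi)^2\ge0$. In general, we pass to the measure in which $J_{ij}$ has been set to zero.

\begin{proof}[Proof of Lemma~\ref{lem:two-spin}]
Write $a=D_i\varphi$, $b=D_j\varphi$ and $s(x)=J_{ij}x_ix_j$. Let $\pi=e^{-s}\nu$, which we do not normalize, so that $\langle u,v\rangle_\pi=\EE[e^{-s}uv]$. Define $Q_i,Q_j$ in the same way as $D_i,D_j$, but with $\pi$ in place of $\nu$. Under $\pi$ the spins at $i$ and $j$ are conditionally independent given the others, so $Q_i$ and $Q_j$ commute. Hence $P=Q_iQ_j=Q_jQ_i$ is an orthogonal projection of $L^2(\pi)$. We use two facts about it.

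First, if $u$ does not depend on $x_i$, then $\langle e^sa,u\rangle_\pi=\EE[au]=0$. This means that $Q_i(e^sa)=e^sa$, and likewise $Q_j(e^sb)=e^sb$. Therefore
\begin{equation}\label{eqn:first}
\EE[e^sab]=\langle Q_i(e^sa),Q_j(e^sb)\rangle_\pi=\langle P(e^sa),P(e^sb)\rangle_\pi.
\end{equation}
Second, $a-b=\EE[\varphi\mid X_{\sim j}]-\EE[\varphi\mid X_{\sim i}]$, where the first term is annihilated by $Q_j$ and the second by $Q_i$. Therefore
\begin{equation}\label{eqn:second}
P(a-b)=0.
\end{equation}

Apply the inequality $-4\langle u,v\rangle_\pi\le\|u-v\|_\pi^2$ to \eqref{eqn:first}, and then use \eqref{eqn:second}:
\begin{align*}
-4\,\EE[e^sab]
&\le\big\|P\big(e^s(a-b)\big)\big\|_\pi^2
=\big\|P\big((e^s-1)(a-b)\big)\big\|_\pi^2\\
&\le\big\|(e^s-1)(a-b)\big\|_\pi^2
=2\,\EE\big[(\cosh s-1)(a-b)^2\big].
\end{align*}
Since $e^s=\cosh s+\sinh s$, this rearranges to
\begin{equation}\label{eqn:hyperbolic}
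-2\,\EE[ab]\le\EE\big[2ab\sinh s+(\cosh s-1)(a^2+b^2)\big].
\end{equation}
Finally, $2|ab|\le a^2+b^2$, and for $|s|\le1$ we have
\[ |\sinh s-s|+\cosh s-1=\sum_{k\ge2}\frac{|s|^k}{k!}\le s^2. \]
So the right hand side of \eqref{eqn:hyperbolic} is at most
\[ \EE\big[2sab+s^2(a^2+b^2)\big]=2J_{ij}\,\EE[g_ig_j]+J_{ij}^2\,\EE[g_i^2+g_j^2]. \qedhere \]
\end{proof}

\section{Consequences for mixing time}\label{sec:mixing}
As in \cite{EKZ}, the gap bounds the mixing time through a standard estimate \cite[Theorem 20.6]{LP}: a finite reversible chain in continuous time, with stationary law $\nu$ and spectral gap $\gamma>0$, is within total variation distance $\epsilon$ of $\nu$ from any initial state once $t\ge\gamma^{-1}\log\big(1/(\epsilon\min_x\nu(x))\big)$. For $J\succeq0$, the exponent in \eqref{eqn:ising} varies over the hypercube by at most $\frac n2\|J\|_{OP}+2|h|_1$, so
\[ \min_x\nu(x)\ge2^{-n}e^{-\frac n2\|J\|_{OP}-2|h|_1}. \]
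Together with Theorem~\ref{thm:poincare}, this proves the following.

\begin{theorem}
Let $0\preceq J\prec\Id$ and $\epsilon\in(0,1)$. Then $\max_x\|e^{t\cL}(x,\cdot)-\nu\|_{TV}\le\epsilon$ whenever
\[ t\ge\frac1{1-\|J\|_{OP}}\left(\Big(\log2+\frac12\|J\|_{OP}\Big)n+2|h|_1+\log\frac1\epsilon\right). \]
\end{theorem}

\section{A criterion for general interactions}\label{sec:general}
No assumption on $J$ was used in deriving \eqref{eqn:hyperbolic}. Stopping the proof at that point gives a bound for every Ising model.

\begin{theorem}\label{thm:general}
Let $\nu$ be given by \eqref{eqn:ising}, with any symmetric $J$ and any $h$. Define the symmetric matrix $M$ by
\[ M_{ij}=\sinh J_{ij}\quad(i\ne j),\qquad M_{ii}=\sum_{j\ne i}(\cosh J_{ij}-1). \]
Then $(1-\lambda_{\max}(M))\Var_\nu(\varphi)\le\cE_\nu(\varphi,\varphi)$ for all $\varphi$.
\end{theorem}

\begin{proof}
Since $\sinh s=x_ix_j\sinh J_{ij}$ and $\cosh s=\cosh J_{ij}$, the right hand sides of \eqref{eqn:hyperbolic}, summed over $i<j$, add up to $\EE\langle g,Mg\rangle\le\lambda_{\max}(M)\,\EE|g|^2$. The claim follows from \eqref{eqn:square}.
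\end{proof}

This statement also follows from the criterion of \cite{GSZ}, which has in place of $M$ the matrix $T$ with zero diagonal and $T_{ij}=\tanh J_{ij}$. Indeed, $|\sinh\theta-\tanh\theta|\le\cosh\theta-1$, so $M-T$ is diagonally dominant and $T\preceq M$. The interest of Theorem~\ref{thm:general} lies in its elementary proof.

\section{Some examples}\label{sec:examples}
\paragraph{Sherrington--Kirkpatrick Model.}
Let $J$ have zero diagonal and independent entries $J_{ij}\sim\mathcal N(0,\beta^2/n)$ for $i<j$. Its extreme eigenvalues converge in probability to $\pm2\beta$ \cite{AGZ}. Adding a multiple of $\Id$ to $J$ does not change $\nu$, so Theorem~\ref{thm:poincare} gives the range $\beta<1/4$ found in \cite{EKZ}.

Theorem~\ref{thm:general} goes further. By Gaussian and chi-square tail bounds, $\max_{i,j}|J_{ij}|$ and $\max_i|\sum_jJ_{ij}^2-\beta^2|$ tend to zero in probability. Hence so does the largest absolute row sum of $M-J-\frac{\beta^2}2\Id$, and with it the operator norm of this matrix. With high probability the gap is thus at least $1-2\beta-\beta^2/2-o(1)$ for all $h$, which is positive for $\beta<\sqrt6-2\approx0.449$. Larger ranges are known by longer arguments; see for instance \cite{Wang,BLO,GSZ}.

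\paragraph{Diluted SK Model.}
Let $J=\beta S$ with $\beta>0$, where $S$ is the adjacency matrix of a random $d$-regular graph, $d\ge3$, with independent uniform signs on the edges. For each $\epsilon>0$ one has $\|S\|_{OP}\le2\sqrt{d-1}+\epsilon$ with high probability; see \cite{MOP} and the references in \cite[Section 5]{EKZ}. Here $M=(\sinh\beta)S+d(\cosh\beta-1)\Id$, so with high probability the gap is bounded away from zero provided that
\[ 2\sqrt{d-1}\,\sinh\beta+d(\cosh\beta-1)<1. \]

\begin{thebibliography}{10}

\bibitem{AJKPV}
Nima Anari, Vishesh Jain, Frederic Koehler, Huy~Tuan Pham, and Thuy-Duong Vuong.
\newblock Entropic independence in high-dimensional expanders: Modified log-Sobolev inequalities for fractionally log-concave polynomials and the Ising model.
\newblock {\em arXiv preprint arXiv:2106.04105}, 2021.

\bibitem{AGZ}
Greg~W. Anderson, Alice Guionnet, and Ofer Zeitouni.
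\newblock {\em An Introduction to Random Matrices}.
\newblock Cambridge University Press, 2010.

\bibitem{BE}
Dominique Bakry and Michel \'Emery.
\newblock Diffusions hypercontractives.
\newblock In {\em S\'eminaire de Probabilit\'es XIX}, pages 177--206. Springer, 1985.

\bibitem{BB}
Roland Bauerschmidt and Thierry Bodineau.
\newblock A very simple proof of the LSI for high temperature spin systems.
\newblock {\em Journal of Functional Analysis}, 276(8):2582--2588, 2019.

\bibitem{BLO}
Mathews Boban, Anqi Li, and Shayan Oveis~Gharan.
\newblock Rank-1-perturbed trickledown theorems: Mixing time of Glauber dynamics for the Sherrington-Kirkpatrick model up to $\beta\le\frac12+\varepsilon$.
\newblock {\em arXiv preprint arXiv:2609.13138}, 2026.

\bibitem{BCDP}
Anne-Severine Boudou, Pietro Caputo, Paolo Dai~Pra, and Gustavo Posta.
\newblock Spectral gap estimates for interacting particle systems via a Bochner-type identity.
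\newblock {\em Journal of Functional Analysis}, 232(1):222--258, 2006.

\bibitem{CE}
Yuansi Chen and Ronen Eldan.
\newblock Localization schemes: A framework for proving mixing bounds for Markov chains.
\newblock {\em arXiv preprint arXiv:2203.04163}, 2022.

\bibitem{Dob}
Roland~L. Dobrushin.
\newblock The description of a random field by means of conditional probabilities and conditions of its regularity.
\newblock {\em Theory of Probability and its Applications}, 13:197--224, 1968.

\bibitem{EKZ}
Ronen Eldan, Frederic Koehler, and Ofer Zeitouni.
\newblock A spectral condition for spectral gap: fast mixing in high-temperature Ising models.
\newblock {\em Probability Theory and Related Fields}, 182:1035--1051, 2022.

\bibitem{GJMPPS}
Andreas G\"obel, Matthew Jenssen, Marcus Michelen, Marcus Pappik, Will Perkins, and Leon Schiller.
\newblock A simple proof of rapid mixing on random regular graphs beyond uniqueness.
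\newblock {\em arXiv preprint arXiv:2606.27545}, 2026.

\bibitem{GSZ}
Heng Guo, Daniel~A. Spielman, and Xinyuan Zhang.
\newblock Subgaussian vector balancing by an Ising model.
\newblock {\em arXiv preprint arXiv:2610.18639}, 2026.

\bibitem{KSTZ}
Syamantak Kumar, Purnamrita Sarkar, Kevin Tian, and Yusong Zhu.
\newblock Posterior sampling in Gaussian mixture models beyond the clusterability threshold.
\newblock {\em arXiv preprint arXiv:2612.29319}, 2026.

\bibitem{LP}
David~A. Levin and Yuval Peres.
\newblock {\em Markov Chains and Mixing Times}.
\newblock American Mathematical Society, second edition, 2017.

\bibitem{MOP}
Sidhanth Mohanty, Ryan O'Donnell, and Pedro Paredes.
\newblock Explicit near-Ramanujan graphs of every degree.
\newblock In {\em Proceedings of the 52nd Annual ACM Symposium on Theory of Computing}, pages 510--523, 2020.

\bibitem{Wang}
Sihan Wang.
\newblock Optimal mixing of Glauber dynamics for the Sherrington-Kirkpatrick model at $\beta<1/2$.
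\newblock {\em arXiv preprint arXiv:2608.22159}, 2026.

\bibitem{Wu}
Liming Wu.
\newblock Poincar\'e and transportation inequalities for Gibbs measures under the Dobrushin uniqueness condition.
\newblock {\em The Annals of Probability}, 34(5):1960--1989, 2006.

\end{thebibliography}

\end{document}
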